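\documentclass[prd,a4paper,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Does a cosmological constant limit the size of black holes in five dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a positive cosmological constant puts no upper bound on the area of black holes in $D\ge5$ spacetime dimensions. We give explicit smooth vacuum data on $T^{D-3}\times S^2$ whose development has a de Sitter conformal boundary $\mathcal I^+$ and a black hole with a curvature singularity. The event horizon is smooth and future complete, and the area of its compact sections grows as the $(D-4)$th power of the affine parameter. The same spacetime contains trapping horizons of arbitrarily large area. We also show that the spindle initial data, from which a five-dimensional area bound was inferred numerically, contain spherical apparent horizons of arbitrarily large area. A conformal boundary exists in both examples, so its survival does not depend on an area bound.
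\end{abstract}

\maketitle

\section{Introduction}

A universe with a positive cosmological constant $\Lambda$ is expected to approach de Sitter (dS) spacetime, which ends at a spacelike conformal boundary $\mathcal I^+$. The dS/CFT correspondence \cite{Strominger} places the dual theory on this boundary. It is therefore important to know how much of the universe can be lost to gravitational collapse, and the area of the black holes is a natural measure of the loss.

In four dimensions this area is limited. A connected section of a future outer trapping horizon has area at most $4\pi/\Lambda$. Under cosmic censorship assumptions the same holds for the event horizon \cite{SNKM,HSN,MKNI}. Recent refinements are given in \cite{SILS,Senovilla}. These results rest on the Gauss-Bonnet theorem.

The five-dimensional problem was taken up by Iwashita, Yoshino and Shiromizu \cite{IYS}. With $\ell^2=6/\Lambda$, they proved that a section $S$ of a trapping horizon satisfies
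\begin{equation}
A\le\frac{\ell^2}{12}\int_S{}^{(3)}R\,dA, \label{IYS1}
\end{equation}
and they proposed that every black hole obeys the Schwarzschild-dS bound
\begin{equation}
A\le A_c:=\frac{\pi^2}{\sqrt2}\,\ell^3. \label{IYS2}
\end{equation}
They supported Eq.~\eqref{IYS2} by a numerical study of spindle initial data, and regarded it as evidence that $\mathcal I^+$ survives collapse.

Bounds of this type have been verified for several families of rotating black holes \cite{GPP}, and thin stationary black rings in dS spacetime have bounded size \cite{CER}. On the other hand, the general restriction on higher-dimensional horizons is one of positive scalar curvature \cite{GS}. It is elementary that this does not bound the volume in three or more dimensions, but that observation does not produce a black hole. Bousso, DeWolfe and Myers \cite{BDM} found arbitrarily large black holes with $\Lambda>0$. Their solutions carry flux and are asymptotic to a product of anti-de Sitter space and a sphere. We know of no earlier result that decides the question for vacuum black holes with a dS conformal boundary.

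In this paper we show that no bound exists. For each $D\ge5$ we construct a single smooth vacuum spacetime, with a compact Cauchy surface and a conformal boundary $\mathcal I^+$, in which the area of the black-hole event horizon tends to infinity. This excludes Eq.~\eqref{IYS2}, and also any bound that is allowed to depend on the initial data. We then return to the spindle data of \cite{IYS} and prove that they violate Eq.~\eqref{IYS2} when the source is long and heavy enough.

The construction starts from the Nariai product $dS_{D-2}\times S^2$. Its sphere is unstable towards both collapse and expansion, as is well known in the homogeneous case \cite{CKP,FK}. In four dimensions, inhomogeneous perturbations of this kind have been used to produce black holes next to dS regions \cite{Bousso,Beyer}. We keep the interface between the two regions at the unstable radius, an idea familiar from topological inflation \cite{topinf}. For $D\ge5$ the interface has $D-4$ flat directions, and these expand forever. The main work is to control the nonlinear evolution arbitrarily close to the interface, which is needed to identify it as the event horizon.

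The rest of the paper has three parts. Section II analyses the perturbed Nariai product. Section III treats the event horizon, the trapping horizon and the spindle data in turn. Section IV is a summary. We set $c=G=1$ and write the vacuum equations as $R_{ab}=(D-1)\ell^{-2}g_{ab}$.

\section{Collapse and expansion near the Nariai product}

In this section we show that suitable small perturbations of the Nariai product follow, near each point, one of two homogeneous solutions.

\subsection{Equations and initial data}

Put $p=D-4\ge1$ and $n=p+1$. Until Sec.~III\,C we choose the unit of length so that $R_{ab}=ng_{ab}$, that is, $\ell^2=(n+2)/n$. We consider the metric
\begin{equation}
ds^2=e^{2\omega}(-d\eta^2+dx^2)+e^{2\alpha}dy\cdot dy+\frac{e^{2\beta}}{n}\,d\Omega_2^2, \label{metric}
\end{equation}
where $x\in\mathbb R/8\mathbb Z$, $y\in T^p=\mathbb R^p/\mathbb Z^p$, and $\omega,\alpha,\beta$ depend on $(\eta,x)$. Define $w=p\alpha+2\beta$ and $W=e^w$. An orbit $T^p\times S^2$ has area $4\pi W/n$.

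Subscripts $\pm$ denote the null derivatives $\partial_\pm=\partial_\eta\pm\partial_x$. The Einstein equations consist of the wave equations
\begin{align}
\alpha_{+-}+\tfrac12(w_+\alpha_-+w_-\alpha_+)&=ne^{2\omega},\label{Ea}\\
\beta_{+-}+\tfrac12(w_+\beta_-+w_-\beta_+)&=ne^{2\omega}(1-e^{-2\beta}),\label{Eb}\\
2\omega_{+-}+w_{+-}+p\alpha_+\alpha_-+2\beta_+\beta_-&=2ne^{2\omega},\label{Eo}
\end{align}
and the constraints
\begin{equation}
\partial_\pm(e^{-2\omega}w_\pm)=-e^{-2\omega}(p\alpha_\pm^2+2\beta_\pm^2).\label{Ray}
\end{equation}
Equations \eqref{Ea} and \eqref{Eb} imply
\begin{equation}
W_{+-}=nWe^{2\omega}(p+2-2e^{-2\beta}).\label{EW}
\end{equation}
The Nariai product is the solution $\omega=\alpha=t$, $\beta=0$, where $t:=-\ln(-\eta)$. For constants $r>0$ and $x_0$, the equations are invariant under the rescaling
\begin{equation}
\bar\eta=\eta/r,\quad \bar x=(x-x_0)/r,\quad \bar\omega=\omega+\ln r,\quad\bar\alpha=\alpha+\ln r,\quad\bar\beta=\beta. \label{scale}
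\end{equation}

Given a smooth function $f(x)$, we prescribe at $\eta=-1$
\begin{equation}
\omega=\alpha=\beta=0,\qquad \beta_\eta=f,\qquad\alpha_\eta=1-\frac{2f}{p},\qquad\omega_\eta=1-\frac{2f}{p}+\frac{p+2}{p^2}f^2. \label{data}
\end{equation}
On this slice $w_\pm=p$, and Eq.~\eqref{EW} gives $w_{\pm\pm}=w_{\eta\eta}=p$. Both constraints reduce to $p-2p\,\omega_\eta+p\alpha_\eta^2+2f^2=0$, which holds identically. Thus Eq.~\eqref{data} defines vacuum data on $T^{D-3}\times S^2$ for every $f$. They agree with the Nariai data wherever $f=0$.

We use some standard facts. The constraints and the symmetries propagate, so the maximal future development is $\mathcal Q\times T^p\times S^2$, where $\mathcal Q$ is the maximal domain of existence of the solution in $\eta\ge-1$. With each point, $\mathcal Q$ contains its past light cone. Since Eqs.~\eqref{Ea}--\eqref{Eo} are semilinear, the solution depends continuously on the data, and it can be continued as long as it stays bounded in $C^1$.

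\subsection{The homogeneous solutions}

Suppose that $\omega=\alpha$ and that nothing depends on $x$. Let a dot denote the derivative with respect to proper time $\tau$, and put $\Theta=n\dot\alpha+2\dot\beta$. The equations become
\begin{gather}
\ddot\alpha+\Theta\dot\alpha=n,\qquad\ddot\beta+\Theta\dot\beta=n(1-e^{-2\beta}),\label{ode}\\
\Theta^2-n\dot\alpha^2-2\dot\beta^2=n(n+1)-2ne^{-2\beta},\label{ham}
\end{gather}
and they imply
\begin{equation}
\dot\Theta=n-n\dot\alpha^2-2\dot\beta^2\le n-\Theta^2/(n+2).\label{Theta}
\end{equation}
Near the Nariai point $(\dot\alpha,\beta,\dot\beta)=(1,0,0)$, Eq.~\eqref{ham} determines $\dot\alpha$. The resulting planar system for $(\beta,\dot\beta)$ has a saddle. Its unstable exponent $\Delta$ satisfies
\begin{equation}
\Delta^2+n\Delta-2n=0,\qquad 6/5<\Delta<2 .
\end{equation}
The two branches of the unstable manifold give solutions $g_e$ (upper sign) and $g_c$ (lower sign) with
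\begin{equation}
\beta=\pm e^{\Delta\tau}+O(e^{2\Delta\tau}),\qquad\alpha=\tau+O(e^{\Delta\tau})\qquad(\tau\to-\infty).
\end{equation}
Because $\Delta>1$, the conformal time $\eta=\int e^{-\alpha}d\tau$ can be normalised so that $t=\tau+O(e^{\Delta\tau})$.

By Eq.~\eqref{ode}, the inequalities $\dot\alpha>0$ and $\beta\dot\beta>0$ persist along both solutions. By Eq.~\eqref{Theta}, $\Theta\le\sqrt{n(n+2)}$. Assume for the moment that $\Theta\ge0$ throughout, which is true for $g_e$. Then $\dot\alpha$ and $\dot\beta$ are bounded on finite intervals, so the solution exists for all $\tau$. At late times $d|\dot\beta|/d\tau\ge c-\sqrt{n(n+2)}\,|\dot\beta|$ for some $c>0$. Hence $|\dot\beta|$ is bounded away from zero and $|\beta|\to\infty$.

For $g_c$ this is a contradiction: Eq.~\eqref{ham} would give $n\dot\alpha^2+2\dot\beta^2\to\infty$, and hence $\dot\Theta\to-\infty$. Therefore $\Theta$ becomes negative, and so does $\dot w=\Theta-\dot\alpha$. By Eq.~\eqref{Ray}, $w_\eta$ has a single zero $\eta_0$, and $w_{\eta\eta}(\eta_0)<0$. Equation \eqref{EW} then gives $2e^{-2\beta}>p+2$ at $\eta_0$. We fix a later time $\eta_c$, at which $g_c$ satisfies
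\begin{equation}
\alpha_\pm>0,\qquad\beta_\pm<0,\qquad w_\pm<0,\qquad 2e^{-2\beta}>p+2.\label{signs}
\end{equation}

For $g_e$, the function $\Theta$ is bounded away from zero at late times, and $(d/d\tau+\Theta)(\dot\alpha-\dot\beta)=ne^{-2\beta}\to0$. Thus $\dot\alpha-\dot\beta\to0$, and Eq.~\eqref{ham} gives $\dot\alpha,\dot\beta\to1/\ell$. The radius of the sphere diverges, so the slices approach flat dS slices locally.

We can then use the vacuum case of Ringstr\"om's theorem \cite[Theorem 2]{Ringstrom}:
\begin{quote}
There are $R_0,\varepsilon_0>0$ and an integer $k_0$, depending only on $D$ and $\ell$, with the following property. Suppose that on a coordinate ball of radius $R_0$ the metric and the extrinsic curvature are $\varepsilon_0$-close in $C^{k_0}$ to the expanding dS data $(\delta_{ij},\delta_{ij}/\ell)$. Then all causal geodesics from the concentric ball of radius $R_0/4$ are future complete. The future of this smaller ball lies in a chart $(\tau,z^i)$ that extends to $\tau=\infty$. In this chart $g_{\tau\tau}\to-1$, $g_{\tau i}$ is bounded, and $e^{-2\tau/\ell}g_{ij}$ converges with all spatial derivatives to a smooth Riemannian metric.
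\end{quote}
Thus $e^{-2\tau/\ell}g$ extends continuously to a spacelike boundary $e^{-\tau/\ell}=0$. This is what we mean by $\mathcal I^+$. We do not need the higher terms of the expansion, which contain logarithms for odd $D$ in general \cite{Leimbacher}. We fix a conformal time $\eta_e$ at which $g_e$ satisfies the hypothesis, with $\varepsilon_0/2$ in place of $\varepsilon_0$.

\subsection{Growth of small perturbations}

Put $U=(U_1,U_2,U_3)=(\omega-t,\alpha-t,\beta)$ and $V=(U,|\eta|U_+,|\eta|U_-)\in\mathbb R^9$. Since $|\eta|\partial_\pm=\partial_t\pm e^{-t}\partial_x$, we have
\[
(\partial_t\mp e^{-t}\partial_x)(|\eta|U_\pm)=\eta^2U_{+-}-|\eta|U_\pm .
\]
By Eqs.~\eqref{Ea}--\eqref{Eo}, $\eta^2U_{+-}$ is a smooth function of $V$ alone, and it vanishes at $V=0$. Hence
\begin{equation}
\partial_tV+e^{-t}J\partial_xV=MV+N(V).\label{sys}
\end{equation}
Here $J$ is diagonal with entries $0,\pm1$, $M$ is a constant matrix, and $N$ is smooth and vanishes to second order at $V=0$.

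In $\partial_tV=MV$ the three differences $|\eta|(U_+-U_-)$ decouple and have eigenvalue $-1$. With primes denoting $\partial_t$, the remaining equations are
\begin{align*}
U_1''+U_1'&=(2-p)nU_1+p(p-1)U_2'+2pU_3'-2nU_3,\\
U_2''+(2p+1)U_2'&=2nU_1-2U_3',\\
U_3''+nU_3'&=2nU_3 .
\end{align*}
Their characteristic polynomial is $\lambda(\lambda-1)(\lambda+n)(\lambda+n+1)(\lambda^2+n\lambda-2n)$. Therefore
\begin{equation}
e^{Mt}=e^{\Delta t}\Pi+O(e^t)\qquad(t\ge0),\label{semi}
\end{equation}
where $\Pi$ projects onto the eigenvector $\xi$ for $\Delta$. We normalise $\xi$ so that its $U_3$ component is $1$.

The homogeneous solutions define orbits $V_e,V_c$ of Eq.~\eqref{sys} that are $O(e^{\Delta t})$ as $t\to-\infty$. Duhamel's formula and Eq.~\eqref{semi} give
\begin{equation}
V_{e,c}(t)=\pm e^{\Delta t}\xi+O(e^{2\Delta t})\qquad(t\to-\infty).\label{Vec}
\end{equation}

Use the maximum norm on $\mathbb R^9$, and fix an integer $k\ge\max(2|M|,k_0+2)$. For a point $x_0$ and a margin $b\ge0$, define
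\[
I_t=\{|x-x_0|\le e^{-t}+b\},\qquad\|V\|_t=\sum_{j=0}^ke^{-jt/2}\sup_{I_t}|\partial_x^jV(t,\cdot)| .
\]
The intervals $I_t$ sweep out a domain of dependence. The constants $C$ and $\delta$ below depend only on $D$ and $k$.

\medskip\noindent\textbf{Lemma 1.} {\it Let $V$ and $\tilde V$ solve Eq.~\eqref{sys}, with $\|V\|_s,\|\tilde V\|_s\le\kappa$ at a time $s\ge0$. Let $V^L$ solve the equation with $N$ omitted and the same data as $V$. As long as $\kappa e^{\Delta(t-s)}\le\delta$, the solutions exist and satisfy
\begin{equation}
\|V-V^L\|_t\le C\kappa^2e^{2\Delta(t-s)},\qquad\|V-\tilde V\|_t\le Ce^{\Delta(t-s)}\|V-\tilde V\|_s.\label{L1}
\end{equation}}

\noindent{\it Proof.} First replace $N(V)$ by a given source $F$, and let $m_j(t)$ be the $j$th term of $\|V\|_t$. For $j<k$ we move $e^{-t}J\partial_x^{j+1}V$ to the right-hand side and apply Eq.~\eqref{semi} at fixed $x$. This gives
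\[
m_j(t)\le Ce^{\Delta(t-s)}m_j(s)+C\int_s^te^{\Delta(t-t')}\big(e^{-t'/2}m_{j+1}(t')+\|F\|_{t'}\big)dt'.
\]
For $j=k$ we integrate along the characteristics. The supremum of $|\partial_x^kV|$ grows at a rate at most $|M|$, which is cancelled by the weight $e^{-kt/2}$. So the same inequality holds without the term $m_{j+1}$. We sum over $j$ and use Gronwall's inequality with $\int_0^\infty e^{-t/2}dt=2$ to obtain
\begin{equation}
\|V\|_t\le Ce^{\Delta(t-s)}\|V\|_s+C\int_s^te^{\Delta(t-t')}\|F\|_{t'}\,dt'.\label{lin}
\end{equation}

The norm $\|\cdot\|_t$ is the $C^k$ norm in the variable $e^{t/2}x$. For norms at most $1$ we therefore have $\|N(V)-N(\tilde V)\|_t\le C(\|V\|_t+\|\tilde V\|_t)\|V-\tilde V\|_t$. If $\|V\|_t\le2C\kappa e^{\Delta(t-s)}$ on some time interval, the integral in Eq.~\eqref{lin} with $F=N(V)$ is $O(\kappa^2e^{2\Delta(t-s)})$. For small $\delta$ this improves the assumed bound. By continuity the bound holds on the whole interval in question, and the solution exists there. This also proves the first estimate. The second follows from Eq.~\eqref{lin} for $V-\tilde V$ and Gronwall's inequality. \hfill$\Box$\medskip

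Next we compute the amplitude of the growing mode for the data \eqref{data}. Suppose that $\|f\|_{C^{k+1}(I_0)}\le\epsilon\le1$. Applying Eq.~\eqref{lin} to $\partial_xV^L$ gives
\begin{equation}
\|\partial_xV^L\|_t\le C\epsilon e^{\Delta t}.\label{grad}
\end{equation}
At $x=x_0$ we thus have $\partial_tV^L=MV^L+O(\epsilon e^{(\Delta-1)t})$. By Eqs.~\eqref{semi} and \eqref{grad}, there is a number $\phi(x_0)$ such that
\begin{equation}
V^L(t,x)=\phi(x_0)e^{\Delta t}\xi+O(\epsilon e^t)\qquad(x\in I_t,\ |x-x_0|\le2e^{-t}).\label{asym}
\end{equation}

The linearised equation for $\beta$ decouples. With $\sigma=\Delta+p/2>1$, the function $\chi=|\eta|^{-p/2}U_3^L$ satisfies $\chi_{+-}=\sigma(\sigma+1)\chi/\eta^2$. Direct differentiation shows that
\[
G=\left(\frac{\eta^2-(x-x_0)^2}{|\eta|}\right)^{\sigma}
\]
solves the same equation in $|x-x_0|<|\eta|$. It vanishes with its first derivatives on the boundary of this cone, so $\int(G\chi_\eta-\chi G_\eta)dx$ over the cone is independent of $\eta$. We have $G_\eta\le0$ and $\int G\,dx=c_\sigma|\eta|^{\sigma+1}$, where $c_\sigma=\int_{-1}^1(1-z^2)^\sigma dz$. By Eq.~\eqref{asym}, the conserved integral tends to $(2\sigma+1)c_\sigma\phi(x_0)$ as $\eta\to0$. Its value at $\eta=-1$ then gives
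\begin{equation}
\phi(x_0)=\frac1{(2\sigma+1)c_\sigma}\int_{-1}^1(1-z^2)^\sigma f(x_0+z)\,dz.\label{phi}
\end{equation}

\subsection{Comparison with the homogeneous solutions}

We now choose the data. Let $f=af_0$, where $a>0$ is small and $f_0$ is the odd function of period $8$ given by
\begin{equation}
f_0(x)=\exp\left(-\frac1{(x-1)(3-x)}\right)\ \ (1<x<3),\qquad f_0=0\ \ \text{on }[0,1]\cup[3,4].\label{f0}
\end{equation}
By Eq.~\eqref{phi}, $\phi=a\phi_0$ is positive on $(0,4)$, negative on $(-4,0)$, and zero at $x=0,4$. Define
\[
r(x)=|\phi(x)|^{1/\Delta},\qquad\epsilon(x)=|\phi(x)|^{40/41}.
\]
Both tend to zero uniformly as $a\to0$.

For small $a$ and every $x_0\ne0,4$, we claim that
\begin{equation}
\|f\|_{C^{k+1}(|x-x_0|\le1+\epsilon^{1/4})}\le\epsilon,\qquad\epsilon=\epsilon(x_0).\label{H}
\end{equation}
By symmetry we may take $0<x_0\le2$. As $x_0\to0$, both $\ln\phi_0(x_0)$ and $\ln\|f_0\|_{C^{k+1}([-1,1+x_0])}$ are asymptotic to $-1/(2x_0)$. Also $\epsilon^{1/4}=o(x_0)$, uniformly in $a\le1$. So there is $x_*>0$, independent of $a$, such that for $x_0\le x_*$ the norm of $f_0$ on the interval in Eq.~\eqref{H} is at most $\phi_0(x_0)^{40/41}$. This proves Eq.~\eqref{H} for $x_0\le x_*$. On $[x_*,2]$ the function $\phi_0$ has a positive minimum, and Eq.~\eqref{H} holds once $a$ is small.

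\medskip\noindent\textbf{Lemma 2.} {\it Let $K$ be a compact subset of the $(\bar\eta,\bar x)$ domain of $g_e$. Apply the rescaling \eqref{scale} about a point $x_0$ with $\phi(x_0)>0$, taking $r=r(x_0)$. For small $a$ the solution exists on $K$ and its past. As $a\to0$ it converges to $g_e$ in $C^k(K)$, uniformly in $x_0$. The same holds for $g_c$ and the points with $\phi(x_0)<0$.}

\medskip\noindent{\it Proof.} Write $\phi$, $\epsilon$ and $r$ for the values at $x_0$. Define $T$ by $e^{\Delta T}=\epsilon^{-1/2}$, and take the margin $b=e^{-T}$. Since $\Delta<2$, we have $b\le\epsilon^{1/4}$, so Eq.~\eqref{H} applies on $I_0$.

Lemma 1 with $s=0$ gives $\|V-V^L\|_T\le C\epsilon$. By Eq.~\eqref{grad}, the terms of $\|V^L\|_T$ with $j\ge1$ are at most $C\epsilon e^{(\Delta-1/2)T}$. Equation \eqref{asym} controls the term with $j=0$. Using $\Delta-1>1/5$, we find
\begin{equation}
\|V-\phi e^{\Delta T}\xi\|_T\le C\epsilon+C\epsilon^{1/2}e^{-T/5}\le C\epsilon^{1/2+1/20}.\label{stage1}
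\end{equation}
The main term is larger than this error, because $|\phi|e^{\Delta T}=\epsilon^{1/2+1/40}$.

Put $\tilde V(t)=V_{e,c}(t+\ln r)$, according to the sign of $\phi$. By Eq.~\eqref{Vec}, $\tilde V$ also satisfies Eq.~\eqref{stage1}. We apply Lemma 1 again, now with $s=T$ and $\kappa=C|\phi|e^{\Delta T}$. It is valid up to $T'=t_*-\ln r$, where $t_*$ is any sufficiently negative constant. We fix $t_*$ so that the slice $\bar\eta=-e^{-t_*}$ precedes $K$. Then
\[
\|V-\tilde V\|_{T'}\le Ce^{\Delta(T'-T)}\epsilon^{1/2+1/20}\le C\epsilon^{1/40}.
\]

In the rescaled coordinates, $t=T'$ is the fixed slice $\bar\eta=-e^{-t_*}$. The interval $I_{T'}$ contains $|\bar x|\le b/r$, and $b/r\to\infty$. Moreover $\partial_{\bar x}=r\partial_x$ and $r\le e^{-T'/2}$. Hence the rescaled Cauchy data on this slice converge to those of $g_e$ or $g_c$ in $C^k$ on bounded intervals. Continuous dependence on the data completes the proof. \hfill$\Box$\medskip

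Finally we collect these local statements on two hypersurfaces. Equations \eqref{phi} and \eqref{H} give $|\partial_x^j\phi|\le C\epsilon$ for $j\le k+1$. Hence
\begin{equation}
r^{j-1}|\partial_x^jr|\le C\big(|\phi|^{1/\Delta-1/41}\big)^j\qquad(1\le j\le k+1),\label{slow}
\end{equation}
which tends to zero uniformly with $a$. In particular $r$ has a small Lipschitz constant. The hypersurfaces
\[
\Sigma_e=\{\eta=\eta_er(x),\ 0<x<4\},\qquad\Sigma_c=\{\eta=\eta_cr(x),\ -4<x<0\}
\]
are therefore spacelike. By Eq.~\eqref{slow}, their rescalings about any $x_0$ converge in $C^{k+1}$ on bounded intervals to $\bar\eta=\eta_e$ and $\bar\eta=\eta_c$.

Lemma 2 now gives the following for all small $a$. The solution exists up to and including $\Sigma_e$ and $\Sigma_c$. The hypothesis of Ringstr\"om's theorem holds around every point of $\Sigma_e$. The inequalities \eqref{signs} hold at every point of $\Sigma_c$.

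\section{Unbounded areas}

We now determine the horizons of this solution, and then turn to the spindle data.

\subsection{The event horizon}

Since $f=0$ on $[-1,1]$, the solution is exactly the Nariai product in the triangle $|x|\le-\eta$. There $W=|\eta|^{-p}$, so the apex $(\eta,x)=(0,0)$ does not belong to $\mathcal Q$, and neither does its causal future. The same is true at $(0,4)$. These two points join the ends of $\Sigma_e$ to those of $\Sigma_c$. The domain $\mathcal Q$ therefore splits into
\[
\mathcal E=\mathcal Q\cap\{\eta<x<4-\eta\},\qquad\mathcal B=\mathcal Q\cap\{-4<x<0,\ -4-\eta\le x\le\eta\}.
\]
The set $\mathcal E$ is the union of the past and the future of $\Sigma_e$. By Ringstr\"om's theorem, every point of $\mathcal E$ can send a signal to $\mathcal I^+$. No causal curve leaves $\mathcal B$, and we now show that $\mathcal B$ is a black hole with a singularity.

First, the inequalities \eqref{signs} persist in the future of $\Sigma_c$. For $w_\pm<0$ this follows from Eq.~\eqref{Ray}. Then Eq.~\eqref{Ea} gives $\alpha_{+-}>0$ as long as $\alpha_\pm>0$. Likewise Eq.~\eqref{Eb} gives $\beta_{+-}<0$ as long as $\beta_\pm<0$ and $\beta<0$. So none of these inequalities can fail at a first point. The last one in Eq.~\eqref{signs} persists because $\beta$ decreases. Thus $W_{+-}<0$ by Eq.~\eqref{EW}.

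Second, this region is thin in the coordinate $\eta$. Fix $x_0\in(-4,0)$ and put $r=r(x_0)$. By Lemma 2 there are constants $c_1,c_2>0$, depending only on $g_c$, such that for small $a$
\[
W\le c_1r^{-p},\qquad W_\pm\le-c_2r^{-p-1}
\]
on the part of $\Sigma_c$ with $|x-x_0|\le2c_1r/c_2$. Since $W_{+-}<0$, we get $W_\eta\le-c_2r^{-p-1}$ along the line $x=x_0$, for a coordinate time $c_1r/c_2$ after $\Sigma_c$ or until the line leaves $\mathcal Q$. But $W$ is positive. Therefore
\begin{equation}
\eta<(\eta_c+c_1/c_2)\,r(x)\qquad\text{in }\mathcal Q\cap\{-4<x<0\}.\label{thin}
\end{equation}

Let $\gamma$ be a future-inextendible causal curve starting in the interior of $\mathcal B$. Its projection has a limit point $q\notin\mathcal Q$. The functions $\eta\pm x$ do not decrease along $\gamma$, and $r$ has a small Lipschitz constant and vanishes at $0$ and $-4$. Equation \eqref{thin} therefore implies that $q$ lies in the future of $\Sigma_c$, and that its past cone meets $\Sigma_c$ in a compact arc. Let $\mathcal T\subset\mathcal Q$ be the part of the open past cone of $q$ that lies in the future of this arc.

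We claim that $\beta\to-\infty$ along $\gamma$. If not, $\beta$ is bounded on $\mathcal T$ by monotonicity. Since $\alpha$ increases and $w$ decreases, these are bounded too. Equation \eqref{Ray} gives $e^{2\omega}\le C|w_\pm|$, where $C$ now depends on the arc. Equation \eqref{EW} then gives $|\partial_\mp W_\pm|\le C|W_\pm|$, so $w_\pm$ and $e^{2\omega}$ are bounded. Equations \eqref{Ea} and \eqref{Eb} are now linear equations for $\alpha_\pm$ and $\beta_\pm$ with bounded coefficients and sources, so these derivatives are bounded. Finally Eq.~\eqref{Eo} bounds $\omega_\pm$ and $\omega$. The solution would then extend to $q$, a contradiction.

The area form of the two-sphere is an eigenvector of the Riemann tensor acting on two-forms. Its eigenvalue is the sectional curvature
\[
ne^{-2\beta}+e^{-2\omega}\beta_+\beta_-\ge ne^{-2\beta},
\]
which diverges along $\gamma$.

The proper time along $\gamma$ is finite. To see this, put $Y=e^{w/(p+2)}$, $u=\eta-x$ and $v=\eta+x$. Since $p\alpha_+^2+2\beta_+^2\ge w_+^2/(p+2)$, Eq.~\eqref{Ray} shows that $e^{-2\omega}Y_+$ does not increase along $\partial_+$. Hence $e^{2\omega}\le C|Y_v|$ on the part of $\gamma$ after $\Sigma_c$. Its length is at most
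\[
\int e^\omega\sqrt{du\,dv}\le C\left(\int|Y_v|\,dv\right)^{1/2}\left(\int du\right)^{1/2}.
\]
This is finite because $Y>0$ decreases in both $u$ and $v$.

The event horizon is therefore the common boundary of $\mathcal E$ and $\mathcal B$. It has the two components $x=\eta$ and $x=4-\eta$, with $-1\le\eta<0$. Both lie in the exact Nariai triangles. An affine parameter on them is $s=\int e^{2\omega}d\eta=1/|\eta|$, which tends to infinity. We have proved our main result.

\medskip\noindent\textbf{Theorem 1.} {\it Let $D\ge5$ and let $a>0$ be sufficiently small. The maximal future development of the smooth vacuum data \eqref{data}, \eqref{f0} on $T^{D-3}\times S^2$ has a conformal boundary $\mathcal I^+$, whose past is $\mathcal E\times T^{D-4}\times S^2$. Every future-inextendible causal curve from the interior of the black hole has finite length, and a curvature eigenvalue diverges along it. Each of the two components of the event horizon is smooth and future complete. Its sections $T^{D-4}\times S^2$ have area
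\begin{equation}
A(s)=\frac{4\pi}{D-3}\,s^{D-4},\qquad1\le s<\infty,\label{area}
\end{equation}
where $s$ is an affine parameter.}\medskip

For $D=5$ our units give $A_c=2\pi^2$ and $A=2\pi s$. The horizon starts below the proposed bound, crosses it at $s=\pi$, and keeps growing. In terms of the Nariai proper time $t=\ln s$, the growth is exponential.

\subsection{The trapping horizon}

The null expansions of the orbits are $\theta_\pm=w_\pm$. Near $x=0$ the outgoing direction is $\partial_+$. As in \cite{HSN,IYS}, a future outer trapping horizon is a hypersurface foliated by surfaces with $\theta_+=0$, $\theta_-<0$ and $\partial_-\theta_+<0$.

In $g_c$ the function $w_\eta$ has a simple zero at $\eta_0$, with $w_{\eta\eta}<0$. By Lemma 2 and the implicit function theorem, $w_+$ vanishes on a smooth curve $\eta=\eta_H(x)$, $-4<x<0$, with $\eta_H/r$ close to $\eta_0$. On this curve $w_{+-}<0$ and $w_{++}<0$, so the curve is spacelike. The area of its orbits is at least a constant times $r(x)^{-p}$, and it diverges as $x\to0$.

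Along the curve we have
\[
\frac{dw}{dx}=-\frac12\left(1-\frac{d\eta_H}{dx}\right)w_- .
\]
Thus $\theta_-<0$ wherever the area increases with $x$. Since the area diverges, this happens on intervals where the area is as large as we please.

\medskip\noindent\textbf{Corollary.} {\it The spacetime of Theorem 1 contains future outer trapping horizons with compact connected sections of arbitrarily large area.}\medskip

For $D=5$ these sections satisfy Eq.~\eqref{IYS1}, as they must. Both sides of that inequality diverge together.

\subsection{The spindle initial data}

The horizons above are not spheres, and the data were specially chosen. We now show that Eq.~\eqref{IYS2} also fails for spherical horizons, in the family of data used in \cite{IYS}. In this subsection $D=5$ and $\ell$ is arbitrary.

The data are $h_{ab}=\Psi^2\delta_{ab}$, with extrinsic curvature $h_{ab}/\ell$ in the expanding direction. They live on $\mathbb R^4$ with the segment $\rho=0$, $|z|\le L/2$ removed. The conformal factor is the line-source solution of Ida and Nakao \cite{IN},
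\begin{equation}
\Psi=1+P,\qquad P=\frac{\mu\vartheta}{\rho},\qquad\vartheta=\frac1\pi\left(\arctan\frac{z+L/2}{\rho}-\arctan\frac{z-L/2}{\rho}\right),
\end{equation}
where $\mu=2m/3L$ and $m$ is the mass. A surface with outward mean curvature $H$ has $\theta_+=H+3/\ell$. Far from the source the data approach flat dS data, so Ringstr\"om's theorem provides a conformal boundary for every $m$ and $L$.

To find trapped surfaces we use the confocal spheroids $\zeta={\rm const}$, defined by
\[
z=\tfrac12L\cosh\zeta\cos\varphi,\qquad\rho=\tfrac12L\sinh\zeta\sin\varphi .
\]
Put $S=\sinh\zeta$ and $q=\sin\varphi/S$. The segment subtends the angle $\pi\vartheta=2\arctan q$. Hence
\[
P=\frac{4\mu}{\pi LS^2}\frac{\arctan q}{q},\qquad\partial_\zeta\ln P=-(1+\nu)\coth\zeta,\qquad\nu:=\frac{q}{(1+q^2)\arctan q}\ge\frac1{1+q^2}.
\]
The area element of a spheroid is proportional to $\Psi^3S^3\sqrt{1+q^2}$, and its unit normal is $2(\Psi LS\sqrt{1+q^2})^{-1}\partial_\zeta$. Therefore
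\[
H=\frac{2\cosh\zeta}{\Psi LS^2\sqrt{1+q^2}}\left[2+\frac1{1+q^2}-\frac{3P}{\Psi}(1+\nu)\right].
\]
When $P>2$, the bracket is at most $2-3P/\Psi<0$. The prefactor is at least $P/(\mu\Psi)$, because $q/\sqrt{1+q^2}\ge(2/\pi)\arctan q$. Thus
\begin{equation}
H\le-\frac{P(P-2)}{\mu(1+P)^2}.
\end{equation}
On a spheroid $P\ge(4\mu/\pi LS)\arctan(1/S)$, which diverges as $\zeta\to0$. So for $\mu<\ell/3$ every sufficiently thin spheroid has $\theta_+<0$, whatever the value of $L$. All large coordinate spheres have $\theta_+>0$.

In initial data of dimension at most seven, an inner barrier with $\theta_+<0$ and an outer barrier with $\theta_+>0$ enclose a unique outermost marginally outer trapped surface. It is smooth, embedded and stable, and it encloses the inner barrier \cite{AM,Eichmair}. This is the apparent horizon. By uniqueness it is $SO(3)$ invariant. A component that separates the segment from infinity meets the axis, so it is a three-sphere.

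It remains to estimate the area. Any surface enclosing the segment meets each radial ray from each point of the segment. Projection along these rays gives
\[
A\ge4\pi\int_{-L/2}^{L/2}\inf_{\rho>0}(\Psi^3\rho^2)\,dz .
\]
For $\rho\ge3\mu$ we have $\Psi^3\rho^2\ge9\mu^2$. For $\rho\le3\mu$ we use $(1+P)^3\ge27P^2/4$ and the fact that $\vartheta$ decreases with $\rho$. In both cases $\Psi^3\rho^2\ge\frac{27}4\mu^2\vartheta_*^2$, where $\vartheta_*$ is the value of $\vartheta$ at $\rho=3\mu$. Moreover $\vartheta_*^2\ge1-2(1-\vartheta_*)$, and for $L\ge6\mu/\pi$
\[
\int_{-L/2}^{L/2}(1-\vartheta_*)\,dz=\frac2\pi\int_0^L\arctan\frac{3\mu}{z}\,dz\le\frac{6\mu}\pi\left(1+\ln\frac{\pi L}{6\mu}\right).
\]
In the last step we used $\arctan X\le\min(\pi/2,X)$. This proves the following.

\medskip\noindent\textbf{Theorem 2.} {\it If $0<\mu<\ell/3$ and $L\ge6\mu/\pi$, the spindle data have a stable outermost apparent horizon with a component of topology $S^3$ enclosing the source. This component, and every other surface enclosing the source, has area
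\begin{equation}
A\ge27\pi\mu^2\left[L-\frac{12\mu}\pi\left(1+\ln\frac{\pi L}{6\mu}\right)\right].\label{spindle}
\end{equation}
At fixed $\mu$ and $\ell$ the area tends to infinity with $L$.}\medskip

For example, $\mu=0.3\ell$ and $L=5\ell$ give $A>10\ell^3$, whereas $A_c<7\ell^3$. The mass in this example is $m=2.25\ell^2$. The values quoted in \cite{IYS} have $\ell\ge3.9$ in units with $2m/3\pi=1$, that is, $m<0.31\ell^2$. There is thus no conflict with their numerical results. Equation \eqref{spindle} also applies to the initial section of any event horizon that hides the trapped spheroids.

\section{Summary}

We have shown that the four-dimensional limit on the size of black holes in dS spacetime has no analogue for $D\ge5$. In Sec.~II we followed a perturbation of $dS_{D-2}\times S^2$ through its nonlinear evolution, with estimates that are uniform up to the interface between collapse and expansion. In Sec.~III we proved that this interface is the event horizon of a black hole with a curvature singularity. Its area tends to infinity, and the areas of the trapping horizons inside it are unbounded. We also proved that the spindle data have spherical apparent horizons of arbitrarily large area.

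The inequality \eqref{IYS1} of \cite{IYS} remains valid, but the proposed bound \eqref{IYS2} is false. The conformal boundary required by the dS/CFT correspondence exists in both of our examples. A black hole larger than the dS horizon therefore does not imply the collapse of the whole spacetime.

Several questions remain. The eternal growth in Theorem 1 uses data that are exactly Nariai on an interval, and we do not claim that it is generic. The finite violations in Theorem 2 need no such tuning, but we have not determined the late-time evolution of those black holes. Our results say nothing about stationary black holes. Finally, the exponent $D-4$ in Eq.~\eqref{area} vanishes in four dimensions, in agreement with the known bound. It would be interesting to know whether it is the largest exponent possible.

\end{document}
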